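# Two-fluid theory for a superfluid with divergent effective mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-fluid equations of a three-dimensional spin-orbit coupled Bose-Einstein condensate (BEC) across the transition between the plane-wave and zero-momentum phases. There the effective mass diverges and the anisotropic-mass theory fails. At low temperature our solution covers both phases, spin-dependent interactions and small detuning. The normal density saturates at a value proportional to $T^{5/2}$. The second sound velocity along the coupling axis stays finite and is proportional to $T^{1/2}$ at the transition, so second sound overtakes first sound. In the zero-momentum phase the avoided crossing is unique and has a gap of order $T^{5/4}$. We also treat the dilute gas at any fixed temperature below condensation, with the upper branch included. At the transition its normal density scales with the interaction strength as $g^{-1/4}$, and its second sound velocity as $g^{1/8}$.

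## I. INTRODUCTION

The two-fluid theory of Tisza and Landau [1,2] predicts two sound waves in a superfluid. For a Galilean invariant liquid with phonon velocity $c$, the low-temperature normal density is $2\pi^2T^4/(45c^5)$ and the second sound velocity is $c/\sqrt3$. Second sound has also been observed in atomic gases [3].

Raman-induced spin-orbit coupling [4] removes Galilean invariance. The condensate has a continuous transition between a plane-wave and a zero-momentum phase [5]. At this point the effective mass $z$ along the coupling axis $x$ diverges, and the phonon velocity and superfluid density along $x$ vanish [6–10]. Zhang, Liu, Xu, Chen and Liu [11] built a two-fluid theory with anisotropic masses. They found a normal density growing as $z^{3/2}$ and a second sound velocity tending to zero. They left two cases open: the transition itself, where quartic terms take over, and higher temperatures, where the upper branch is occupied.

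To our knowledge these cases have remained open. Popov calculations near the transition give the superfluid density and the Bogoliubov sound, but not the two-fluid modes [12]. The recent theory of the low-temperature stiffness without Galilean symmetry [13] assumes linear phonons. Non-Galilean two-fluid modes have been studied in one dimension [14] and in isotropic quantum critical superfluids, where the second sound velocity can vanish as a power of $T$ [15]. Bosons with quartic dispersion were studied in Ref. [16], and crossings of the two sounds in other superfluids in Refs. [17,18].

In this work we treat both cases. Near the transition the phonons obey $\omega^2=c_\perp^2q_\perp^2+c_x^2q_x^2+b^2q_x^4$, apart from a possible tilt. We obtain the normal density and the sound velocities for all values of $c_x^2/(bT)$. At $c_x=0$ the second sound velocities are

$$
c_{2x}^2=\frac{42\,\zeta(7/2)}{25\,\zeta(5/2)}\,bT,\qquad c_{2\perp}^2=\frac25\,c_\perp^2 .
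$$

The divergence and the complete softening predicted in Ref. [11] are therefore absent at any $T>0$. We locate the crossing of the two sounds, compute its gap, and determine the nonreciprocity of second sound. For the dilute gas we give a closed formula that includes both branches.

We assume local equilibrium. The equation of state comes from a loop expansion, whose small parameter and infrared convergence we exhibit. The inequalities for the resulting scaling functions are proved exactly.

Section II sets up the thermodynamics. Section III derives the sound equation. Section IV solves it for the spin-orbit coupled BEC, and Sec. V concludes. We set $\hbar=k_B=m=1$.

## II. THERMODYNAMIC RELATIONS WITHOUT GALILEAN INVARIANCE

Consider a superfluid that conserves the particle number $N$ and the canonical momentum $\mathbf P$. An equilibrium state has the weight $e^{-(H-\mu N-\mathbf u\cdot\mathbf P)/T}$ and a phase gradient $\mathbf k=\nabla\theta$. Its phase rotates at the rate $-\partial_t\theta=\nu\equiv\mu+\mathbf u\cdot\mathbf k$. Writing the momentum density as $n\mathbf k+\boldsymbol\Pi$, we have for the pressure

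$$
dp=n\,d\nu-\mathbf j\cdot d\mathbf k+s\,dT+\boldsymbol\Pi\cdot d\mathbf u . \tag{1}
$$

Here $n$, $\mathbf j$ and $s$ are the particle density, particle current and entropy density. All derivatives below refer to the variables $(\nu,\mathbf k,T,\mathbf u)$ and are evaluated at $\mathbf u=0$. We define

$$
A=\partial_Ts,\qquad \rho_n=\frac{\partial\boldsymbol\Pi}{\partial\mathbf u},\qquad \mathbf m=\frac{\boldsymbol\Pi}{s},\qquad \boldsymbol\xi_0=\partial_T\mathbf m,
$$

$$
\mathsf R=\rho_n-\mathbf m\,(\partial_T\boldsymbol\Pi)-(\partial_T\boldsymbol\Pi)\,\mathbf m+A\,\mathbf m\mathbf m . \tag{2}
$$

The tensor $\rho_n$ is the normal density of the excitations, which is the quantity calculated in Ref. [11]. Without Galilean invariance it differs from $n$ minus the superfluid density. The tensor $\mathsf R$ is the Hessian of $p$ in $(T,\mathbf u)$ restricted to $\delta T=-\mathbf m\cdot\delta\mathbf u$, so it is positive.

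For a gas of excitations with spectrum $\omega_{\mathbf q}(\nu,\mathbf k)$, the pressure is $p=p_0(\nu,\mathbf k)+p_{\rm th}$ with

$$
p_{\rm th}=-T\int\frac{d^3q}{(2\pi)^3}\ln\left[1-e^{-(\omega_{\mathbf q}-\mathbf u\cdot\mathbf q)/T}\right]. \tag{3}
$$

Let $f(\omega)$ be the Bose function and $\langle X\rangle=\int d^3q\,(2\pi)^{-3}X\,(-f')$. Then

$$
T^2A=\langle\omega^2\rangle,\qquad \rho_n=\langle\mathbf q\mathbf q\rangle,\qquad 
\mathsf R=\left\langle\Big(\mathbf q-\frac{\omega\mathbf m}{T}\Big)\Big(\mathbf q-\frac{\omega\mathbf m}{T}\Big)\right\rangle . \tag{4}
$$

## III. TWO-FLUID EQUATIONS FOR ARBITRARY DISPERSION

### A. Two-fluid equations

We use the known canonical form of the dissipationless equations [19], which does not rely on boosts:

$$
\begin{aligned}
&\partial_tn+\nabla\cdot\mathbf j=0,\qquad \partial_t\mathbf k+\nabla\nu=0,\qquad \partial_ts+\nabla\cdot(s\mathbf u)=0,\\
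&\partial_t\Pi_i+\partial_l(\Pi_iu_l)+\Pi_l\,\partial_iu_l+s\,\partial_iT=0 .
\end{aligned}\tag{5}
$$

By Eq. (1) and $\nabla\times\mathbf k=0$, these conserve momentum with the flux $p\delta_{il}+k_ij_l+\Pi_iu_l$. They conserve the energy $-p+\nu n+Ts+\mathbf u\cdot\boldsymbol\Pi$ with the flux $\nu\mathbf j+(Ts+\mathbf u\cdot\boldsymbol\Pi)\mathbf u$. The equations of Ref. [11] are the special case $k_i=v_{si}$, $u_i=v_{ni}/z_i$, $\Pi_i=n_n(v_{ni}-v_{si})$.

### B. First and second sounds

Take a small oscillation proportional to $e^{i\omega(\boldsymbol\xi\cdot\mathbf r-t)}$. The vector $\boldsymbol\xi$ is the slowness, and the phase velocity is $1/|\boldsymbol\xi|$. The equation for $\mathbf k$ gives $\delta\mathbf k=\boldsymbol\xi\,\delta\nu$. We introduce

$$
\mathcal D=\partial_\nu+\boldsymbol\xi\cdot\partial_{\mathbf k},\qquad \delta\Theta=\delta T+\mathbf m\cdot\delta\mathbf u .
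$$

After subtracting $\mathbf m$ times the entropy equation from the equation for $\boldsymbol\Pi$, we obtain

$$
\begin{aligned}
&\mathcal D^2p\;\delta\nu+\mathcal Ds\;\delta\Theta+s\,\mathcal D\mathbf m\cdot\delta\mathbf u=0,\\
&\mathcal Ds\;\delta\nu+A\,\delta\Theta-s(\boldsymbol\xi-\boldsymbol\xi_0)\cdot\delta\mathbf u=0,\\
&s\,\mathcal D\mathbf m\;\delta\nu-s(\boldsymbol\xi-\boldsymbol\xi_0)\,\delta\Theta+\mathsf R\,\delta\mathbf u=0 .
\end{aligned}
$$

Eliminating $\delta\mathbf u$ gives the sound equation

$$
M_{11}M_{22}=M_{12}^2, \tag{6}
$$

$$
\begin{aligned}
M_{11}&=\mathcal D^2p-s^2\,\mathcal D\mathbf m\cdot\mathsf R^{-1}\mathcal D\mathbf m,\\
M_{12}&=\mathcal Ds+s^2\,\mathcal D\mathbf m\cdot\mathsf R^{-1}(\boldsymbol\xi-\boldsymbol\xi_0),\\
M_{22}&=A-s^2(\boldsymbol\xi-\boldsymbol\xi_0)\cdot\mathsf R^{-1}(\boldsymbol\xi-\boldsymbol\xi_0).
\end{aligned}
$$

When $M_{12}$ is small, the modes separate into a phase wave, $M_{11}=0$, and an entropy wave, $M_{22}=0$. We call them first and second sound, whichever is faster. The slowness surface of second sound is an ellipsoid centered at $\boldsymbol\xi_0$.

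In an inversion symmetric state $\boldsymbol\Pi=0$, and derivatives that are odd in $(\mathbf k,\mathbf u)$ vanish. Put

$$
\rho_s=-\frac{\partial^2p}{\partial k_x^2},\quad p_{ku}=\frac{\partial^2p}{\partial k_x\partial u_x},\quad p_{\nu T}=\partial_\nu s,\quad \kappa_s=\partial_\nu n-\frac{p_{\nu T}^2}{A}.
$$

For propagation along $x$ with velocity $c$, Eq. (6) is then exactly

$$
(c^2-c_1^2)(c^2-c_2^2)=G^2c^2, \tag{7}
$$

$$
c_1^2=\frac{\rho_s}{\kappa_s},\qquad c_2^2=\frac{s^2}{A\rho_{nx}},\qquad G^2=\frac{(p_{ku}+s\,p_{\nu T}/A)^2}{\kappa_s\,\rho_{nx}} .
$$

The two velocities $c_>\ge c_<$ satisfy

$$
(c_>-c_<)^2=(c_1-c_2)^2+G^2 . \tag{8}
$$

At $\rho_s=0$ we have $c_<=0$ and $c_>^2=c_2^2+G^2$. Thus only one sound can soften, provided the thermodynamic derivatives stay finite. We show in Sec. IV that they do.

### C. Sound velocities for linear phonons

Away from the transition $p_{\rm th}\propto T^4$. Then $M_{12}\sim T^3$ and $A\sim T^2$, so the two sounds separate as $T\to0$.

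First sound lies on the ellipsoid $\mathcal D^2p_0=0$, which encloses the origin. Write it as $\boldsymbol\xi=\boldsymbol\xi_1+\mathsf L\hat{\mathbf v}$, with $\mathsf L$ a positive matrix and $|\hat{\mathbf v}|=1$. Phonon momenta are $\mathbf q=\omega(\boldsymbol\xi_1+\mathsf L\hat{\mathbf v})$, and

$$
d^3q=\det\mathsf L\;\omega^2(1+\mathbf d\cdot\hat{\mathbf v})\,d\omega\,d^2\hat v,\qquad \mathbf d=\mathsf L^{-1}\boldsymbol\xi_1 .
$$

With this measure the averages of $\hat{\mathbf v}$ and $\hat v_i\hat v_l$ are $\mathbf d/3$ and $\delta_{il}/3$. The thermal energy is $3Ts/4$, so $\boldsymbol\Pi=Ts\,\boldsymbol\xi_1$ and $\boldsymbol\xi_0=\boldsymbol\xi_1$. Equation (4) gives $\mathsf R=T^2A\,\mathsf L^2/3$, and $TA=3s$. Hence second sound lies on

$$
\boldsymbol\xi=\boldsymbol\xi_1+\sqrt3\,\mathsf L\hat{\mathbf v}. \tag{9}
$$

This is Landau's result in the acoustic metric of the phonons; relativistic versions appear in Refs. [18,20].

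For anisotropic masses $\boldsymbol\xi_1=0$, so $c_2=c_1/\sqrt3$ in every direction. The extra factor $(z_1z_2z_3)^{-1/4}$ in the arXiv version of Ref. [11] is an algebraic slip. The entropy, specific heat and normal density given there also yield $c_1/\sqrt3$.

## IV. SPIN-ORBIT COUPLED BEC

The single-particle Hamiltonian is

$$
\tfrac12\left[(-i\partial_x-k_0\sigma_z)^2-\nabla_\perp^2\right]+\tfrac12\Omega\,\sigma_x+\tfrac12\Delta\,\sigma_z ,
$$

with Raman coupling $\Omega$ and detuning $\Delta$. The intra- and interspecies couplings are $g$ and $g'$. We write $g_n=(g+g')/2$ and $g_s=(g-g')/2$.

### A. Phonon spectrum near the transition

The spin is gapped, so the low-energy fields are $\theta$ and the density fluctuation $\delta n$ [21]. Give $\partial_x$ weight one; give $\partial_t$, $\nabla_\perp$, $\delta n$ and $\Omega-\Omega_c$ weight two; and give $\Delta$ weight three. Here $\Omega_c$ is the critical coupling.

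At $\Delta=0$, reflection of $x$ and time reversal are symmetries when combined with a spin flip. Up to total derivatives and the chemical potential term, the general energy density through weight four is

$$
\mathcal E=\frac{\delta n^2}{2\kappa_0}+\frac n2(\nabla_\perp\theta)^2+\frac{r+\lambda\,\delta n}{2}\,\theta_x^2+\frac\gamma4\theta_x^4+\frac K2\theta_{xx}^2-h\,\theta_x . \tag{10}
$$

Here $\theta_x=\partial_x\theta$, $r\propto\Omega-\Omega_c$ and $h\propto\Delta$. The omitted terms have weight six or more. This form follows from symmetry and does not require weak coupling.

For weak coupling we can compute the coefficients. Let $S$ be the spin polarization. The relative phase and the density gradient contribute only at weight six, so the Gross-Pitaevskii energy reduces to

$$
\frac n2(\nabla\theta)^2-k_0nS\theta_x-\frac{\Omega n}{2}\sqrt{1-S^2}+\frac{\Delta nS}{2}+\frac{g_n+g_sS^2}{2}n^2+\frac n8(\partial_xS)^2 .
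$$

Minimization gives $S\simeq k_0\theta_x/(\Omega/2+g_sn)$ and the known value $\Omega_c=2k_0^2-2g_sn$ [5]. It also gives

$$
\kappa_0=\frac1{g_n},\quad r=\frac{n(\Omega-\Omega_c)}{2k_0^2},\quad \lambda=\frac{g_sn}{k_0^2},\quad \gamma=\frac{n\Omega_c}{4k_0^4},\quad K=\frac n{4k_0^2},\quad h=-\frac{n\Delta}{2k_0}.
$$

Linearizing Hamilton's equations about $\theta=kx$, we find

$$
\omega_{\mathbf q}=wq_x+E_{\mathbf q},\qquad E_{\mathbf q}=\sqrt{c_\perp^2q_\perp^2+c_x^2q_x^2+b^2q_x^4}, \tag{11}
$$

$$
w=\lambda k,\qquad c_\perp^2=\frac n{\kappa_0},\qquad b^2=\frac K{\kappa_0},\qquad c_x^2=\frac{r+\lambda\,\delta n+3\gamma k^2}{\kappa_0}.
$$

The uniform density shift is $\delta n=\kappa_0(\delta\nu-\lambda k^2/2)$.

At the reference density the ground state satisfies $rk+\gamma k^3=h$ and $r+\gamma k^2\ge0$. Therefore

$$
c_x^2\ge\frac{2\gamma k^2}{\kappa_0},\qquad \frac{w^2}{c_x^2}\le\eta_0^2\equiv\frac{\kappa_0\lambda^2}{2\gamma}. \tag{12}
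$$

At fixed $\nu$ the quartic coefficient is $\gamma(1-\eta_0^2)$. A continuous transition thus requires $\eta_0<1$, which we assume.

### B. Separation of the two sounds at low temperature

Let $T\to0$ with

$$
y=\frac{c_x^2}{bT} \tag{13}
$$

in any bounded interval, including $y=0$. Rescale $x$ by $T^{-1/2}$, the transverse coordinates and imaginary time by $T^{-1}$, and $\delta n$ by $T$. The action of Eq. (10) becomes $T^{-3/2}$ times a functional of order one. Once ultraviolet terms are absorbed into the zero-temperature coefficients, each loop costs a factor $T^{3/2}$. The omitted terms give relative corrections $O(T)$.

We must also check infrared convergence at $c_x=0$. The most singular contributions have zero Matsubara frequency, where the correlator of $\theta_x$ is proportional to $Tq_x^2/E_{\mathbf q}^2$. An extra loop adds two such correlators and one integration, and

$$
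\int d^3q\,\frac{q_x^4}{(c_\perp^2q_\perp^2+b^2q_x^4)^2}=\frac{\pi}{c_\perp^2b^2}\int dq_x \tag{14}
$$

converges at small momenta. Cubic vertices carry a factor $k$. By Eq. (12) this is at most of order $c_x$, so it counts as one power of $q_x$. The same power counting gives the upper critical dimension $5/2$ for elastic transitions with one soft direction [22].

The remaining effect is a shift of $r$ by $O(T^{5/2})$, which we absorb into $r$. It changes $y$ by only $O(T^{3/2})$. The thermal pressure is therefore Eq. (3) with the spectrum (11).

Use the scaled variables $\delta\nu/T$, $k_x/\sqrt T$, $u_x/\sqrt T$, $\mathbf k_\perp/T$ and $\mathbf u_\perp$. The nonlinear part of $p_0$ is then of order $T^2$, and $p_{\rm th}$ is of order $T^{7/2}$. By Eq. (12), $\omega_{\mathbf q}\ge(1-\eta_0)E_{\mathbf q}$. At small $\mathbf q$, the integrand of every second derivative of $p_{\rm th}$ is thus bounded by a constant times $1+q_x^4/E_{\mathbf q}^4$. By Eq. (14), these derivatives are finite and continuous up to $c_x=0$.

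For $\xi_x\sim T^{-1/2}$ and $\xi_\perp\sim1$ we have $\mathcal D\sim1/T$, and hence

$$
M_{11}=\kappa_0\left[(1-w\xi_x)^2-c_x^2\xi_x^2-c_\perp^2\xi_\perp^2\right]+O(T^{3/2}),\qquad M_{12},\,M_{22},\,A\sim T^{3/2}.
$$

After division by $\kappa_0A$, the right side of Eq. (6) is $O(T^{3/2})$. At fixed wave vector, Eq. (6) is a quartic in the frequency with bounded scaled coefficients and a positive leading coefficient. The coupling therefore moves simple roots by $O(T^{3/2})$ and double roots by $O(T^{3/4})$, in scaled units.

Thus the two sounds separate uniformly across the transition. First sound has the velocities $c_1^\pm=c_x\pm w$ along $\pm x$, and second sound is given by $M_{22}=0$. Away from a crossing, the second sound velocities below have relative error $O(T)$.

### C. Normal density and second sound velocity

We first take $w=0$. This covers the zero-momentum phase, the transition point, and both phases when $\lambda=0$.

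At energy $\omega=Tt$, the momentum $q_x$ ranges over $|q_x|\le Q=\sqrt{Ta/b}$, where $a(t,y)$ is the positive root of

$$
a^2+ya=t^2 .
$$

The measure is $d^3q/(2\pi)^3=\omega\,d\omega\,dq_x/(4\pi^2c_\perp^2)$. With $W(t)=1/[4\sinh^2(t/2)]$, define

$$
I(y)=\int_0^\infty tW\,a^{3/2}\,dt,\qquad J(y)=\frac1{I(y)}\int_0^\infty tW\,a^{5/2}\,dt . \tag{15}
$$

Integration by parts gives $Ts=\langle\omega\,q_i\,\partial\omega/\partial q_i\rangle$ for each fixed $i$. That is,

$$
Ts=\langle c_x^2q_x^2+2b^2q_x^4\rangle=c_\perp^2\rho_{n\perp}.
$$

Doing the $q_x$ integrals here and in Eq. (4), we obtain

$$
\rho_{nx}=\frac{T^{5/2}I(y)}{6\pi^2c_\perp^2b^{3/2}},\qquad s=b\rho_{nx}\Big(y+\frac65J\Big),\qquad TA=3b\rho_{nx}(y+J). \tag{16}
$$

At an angle $\alpha$ to the $x$ axis, second sound has $c_2^2=c_{2x}^2\cos^2\alpha+c_{2\perp}^2\sin^2\alpha$, with

$$
c_{2x}^2=bT\,F(y),\qquad F=\frac{(y+6J/5)^2}{3(y+J)},\qquad c_{2\perp}^2=c_\perp^2\,\frac{y+6J/5}{3(y+J)} . \tag{17}
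$$

Equations (16) and (17) are our main low-temperature result.

For $y\to\infty$, $a\simeq t^2/y$ and $J\to0$. We recover $c_2=c_1/\sqrt3$ and the normal density $\rho_{nx}=2\pi^2T^4/(45c_\perp^2c_x^3)$ of Ref. [11].

At $y=0$ we have $a=t$. Using $\int_0^\infty t^lW\,dt=\Gamma(l+1)\zeta(l)$, we get $J(0)=7\zeta(7/2)/[2\zeta(5/2)]\approx2.940$ and

$$
\rho_{nx}=\frac{5\zeta(5/2)}{16\pi^{3/2}}\frac{T^{5/2}}{c_\perp^2b^{3/2}},\qquad 
c_{2x}^2=\frac{42\zeta(7/2)}{25\zeta(5/2)}\,bT\approx1.411\,bT,\qquad c_{2\perp}^2=\frac25c_\perp^2 . \tag{18}
$$

For $g'=g$, the case of Ref. [11], $c_\perp=\sqrt{gn}$, $c_x=c_\perp/\sqrt z$ and $b=c_\perp/(2k_0)$. Then $y=2k_0c_\perp/(zT)$, so the effective-mass theory requires $z\ll k_0c_\perp/T$.

To describe the crossover, we prove three inequalities:

$$
J'>-\frac12,\qquad \Big(\frac Jy\Big)'<0,\qquad J^2+yJ\le\frac{20\pi^2}{7}. \tag{19}
$$

Let a bar denote the average with weight $tWa^{3/2}dt$, so that $J=\bar a$. We use the fact that two increasing functions of one variable have positive covariance.

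For the first inequality, $\partial_ya=-a/(y+2a)$ gives

$$
J'=-\overline{\Big(\frac{a}{y+2a}\Big)}+\frac32\,\mathrm{Cov}\Big(a,\,-\frac1{y+2a}\Big)>-\frac12 .
$$

For the second, change variable to $v=a/y$. Then $t=y\phi$ with $\phi=\sqrt{v+v^2}$, and the weight is proportional to $v^{3/2}(1+2v)W(y\phi)\,dv$. Hence

$$
(J/y)'=-\mathrm{Cov}\big(v,\ \phi\coth(y\phi/2)\big)<0 .
$$

For the third, $J^2+yJ\le\overline{a^2+ya}=\overline{t^2}$. The weight equals $t^4W$ times the decreasing function $(y+a)^{-3/2}$. Therefore $\overline{t^2}\le\int t^6W\,dt\big/\int t^4W\,dt=20\pi^2/7$.

Now set $\chi=J/(y+J)\in(0,1]$. Differentiating Eq. (17) gives

$$
3F'=1-\frac{\chi^2}{25}+\Big(\frac75+\frac{2\chi-\chi^2}{25}\Big)J'>\frac{24}{25}-\frac{18}{25}>0 .
$$

So $c_{2x}$ increases strictly with $c_x$ at fixed $T$, and Eq. (18) gives its minimum. Since $a$ decreases with $y$, Eq. (18) also gives the maximum of $\rho_{nx}$. Finally, because $J/y$ decreases, $c_{2\perp}^2/c_\perp^2$ falls monotonically from $2/5$ to $1/3$.

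### D. Crossing of the two sounds

Along $x$, the two uncoupled velocities coincide when $F(y)=y$. This is a quadratic equation for $y/J$, with positive root

$$
\frac{y_*}{J(y_*)}=\frac{3(\sqrt{33}-1)}{20}\approx0.712 . \tag{20}
$$

By Eq. (19), $y/J$ increases strictly from $0$ to $\infty$, so there is exactly one crossing. The bound $J>J(0)-y/2$ and the third inequality in Eq. (19) give $1.5<y_*<2.9$. For $c_x^2<y_*bT$, second sound is the faster mode.

In the zero-momentum phase the gap follows from Eq. (8). To first order in $k$, $p_{\rm th}$ depends on $u_x-\lambda k$, so $p_{ku}=-\lambda\rho_{nx}$. Also $\partial_\nu c_x^2=\lambda$ and $\partial\omega/\partial c_x^2=q_x^2/(2\omega)$, so $p_{\nu T}=-\lambda\rho_{nx}/(2T)$. Therefore

$$
G=|\lambda|\sqrt{\frac{\rho_{nx}}{\kappa_0}}\left(1+\frac{s}{2TA}\right).
$$

Equations (16) and (20) give $s/(TA)=(\sqrt{33}-5)/2$ at the crossing. The gap is

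$$
c_>-c_<=\frac{\sqrt{33}-1}{4}\,|\lambda|\sqrt{\frac{\rho_{nx}(y_*)}{\kappa_0}}\ \propto\ T^{5/4}. \tag{21}
$$

It is produced by the spin-dependent interaction. For $\lambda=0$ the gap is of higher order in $T$.

### E. Nonreciprocal second sound

In the plane-wave phase, or at nonzero detuning, $w=\lambda k$ need not vanish. Put $E=\sqrt{c_x^2q^2+b^2q^4}$ and $X=[E+(w-u_x)q]/T$. The transverse integral in Eq. (3) gives

$$
p_{\rm th}=\frac{T^2}{4\pi^2c_\perp^2}\int_{-\infty}^\infty dq\,\left[E\,\mathrm{Li}_2(e^{-X})+T\,\mathrm{Li}_3(e^{-X})\right]. \tag{22}
$$

This determines $s$, $A$, $\xi_{0x}$ and $R_{xx}$ through Eq. (2). Integration by parts gives $R_{yy}=(Ts-w\Pi_x)/c_\perp^2$, which completes the ellipsoid $M_{22}=0$. Along $\pm x$,

$$
\frac1{c_2^\pm}=\frac{\sqrt{AR_{xx}}}{s}\pm\xi_{0x}. \tag{23}
$$

By Sec. IV B, $c_2^\pm/\sqrt{bT}$ is a continuous positive function of $y$ and $w/c_x$. It takes the value (18) at $y=0$, where $c_1^\pm=0$. For $y\to\infty$ it follows Eq. (9), so that $c_2^\pm<c_1^\pm$. Hence second sound stays above a fixed multiple of $\sqrt{bT}$ throughout the critical region, and it crosses first sound in each direction.

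To first order in $w$, $\Pi_x=-w\rho_{nx}$. Equation (16) then gives $m_x=-w/[b(y+6J/5)]$. Taking the temperature derivative and using $1/c_1^+-1/c_1^-\simeq-2w/c_x^2$, we find

$$
\frac{1/c_2^+-1/c_2^-}{1/c_1^+-1/c_1^-}=\frac{y^2\,(1+6J'/5)}{(y+6J/5)^2}. \tag{24}
$$

By Eq. (19) this ratio lies strictly between $0$ and $1$. It tends to $1$ far from the transition and vanishes as $y^2$ at it. The two sounds are thus nonreciprocal in the same sense but by different amounts. For small $w\neq0$, the crossings along $+x$ and $-x$ occur at different values of $y$.

### F. Dilute gas at higher temperature

We now take $g'=g$, $\Delta=0$ and $\Omega\ge2k_0^2$. Let $g\to0$ at fixed $n$, $k_0$ and $T$, with $T$ below the condensation temperature. We denote the ideal-gas condensate density by $n_0$. The two single-particle branches are

$$
\varepsilon_\pm(\mathbf q)=\frac{q^2}2+\frac\Omega2\pm\sqrt{k_0^2q_x^2+\frac{\Omega^2}4}.
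$$

The effective mass is given by $1/z=1-2k_0^2/\Omega$. We consider the critical window, in which

$$
Y=\frac{k_0}{z\sqrt{gn_0}}
$$

stays bounded.

Modes with $\varepsilon\gg gn_0$ are free particles in a Hartree-Fock field of order $g$. This field shifts $1/z$ by $O(g)$, which is negligible compared with the width $g^{1/2}$ of the window. To leading order $s=p_{\rm id}'(T)$ and $A=p_{\rm id}''(T)$, where both branches contribute to

$$
p_{\rm id}(T)=\frac{T^2}{4\pi^2}\sum_\pm\int_{-\infty}^\infty dq_x\,\mathrm{Li}_2\!\left(e^{-\varepsilon_\pm(q_x,\,q_\perp=0)/T}\right). \tag{25}
$$

The normal density has no ideal-gas limit, because $T\int d^3q\,q_x^2/\varepsilon_-^2$ diverges at the transition. It is dominated by classical modes with $q_\perp\sim g^{1/2}$ and $q_x\sim g^{1/4}$. Their spinor equals that of the condensate up to $O(q_x/k_0)$, so their action is

$$
\frac1T\int d^3r\left[\psi^*(\varepsilon+iu_x\partial_x)\psi+\frac g2\left(|\psi|^2-n_0\right)^2\right],\qquad \varepsilon=\frac{q_\perp^2}2+\frac{q_x^2}{2z}+\frac{q_x^4}{8k_0^2}.
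$$

Rescaling to these momenta shows that the loop parameter is $Tk_0^{1/2}(gn_0)^{1/4}/n_0$. Infrared convergence follows from Eq. (14). The Gaussian determinant is $\varepsilon(\varepsilon+2gn_0)-u_x^2q_x^2$. Up to a relative error $O(g^{1/4})$, therefore,

$$
\rho_{nx}=T\int\frac{d^3q}{(2\pi)^3}\frac{q_x^2}{\varepsilon(\varepsilon+2gn_0)}
=\frac{T\Lambda^3}{8\pi^2gn_0}\int_{-\infty}^\infty dv\;v^2\ln\frac{v^4+Yv^2+1}{v^4+Yv^2},
$$

where $\Lambda^4=16k_0^2gn_0$.

Factor the numerator as $(v^2+\beta_1^2)(v^2+\beta_2^2)$ with $\mathrm{Re}\,\beta_i>0$. Then $\beta_1\beta_2=1$ and $\beta_1+\beta_2=\sqrt{Y+2}$. Integrating by parts, the last integral equals $(2\pi/3)(Y^{3/2}-\beta_1^3-\beta_2^3)$. We obtain

$$
\rho_{nx}=\frac{2Tk_0^{3/2}}{3\pi(gn_0)^{1/4}}\left[Y^{3/2}+(1-Y)\sqrt{Y+2}\right],\qquad 
c_{2x}^2=\frac{[p_{\rm id}'(T)]^2}{p_{\rm id}''(T)\,\rho_{nx}} . \tag{26}
$$

It remains to check the coupling in Eq. (7). We have $\kappa_s\simeq1/g$. The free modes contribute $O(1)$ to $p_{\nu T}$ and $p_{ku}$, and the classical modes contribute $O(g^{1/4})$. Hence $G^2/c_2^2=O(g)$. Moreover, $c_1^2\simeq gn_0/z=O(g^{3/2})$, while $c_2^2\sim g^{1/4}$. Equation (26) therefore gives the faster of the two modes.

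At the transition $\rho_{nx}\propto g^{-1/4}$ and $c_{2x}\propto g^{1/8}$. In an ordinary dilute Bose gas, by contrast, the velocity of the thermal mode has a nonzero limit as $g\to0$ [17].

For $gn_0\ll T\ll k_0^2$ the upper branch is empty, and $p_{\rm id}=\Gamma(5/4)\zeta(9/4)(8k_0^2)^{1/4}T^{9/4}/(2\pi^2)$. At the transition this gives

$$
c_{2x}^2=\frac{27\cdot2^{1/4}\,\Gamma(5/4)\,\zeta(9/4)}{20\pi}\,\frac{T^{5/4}(gn_0)^{1/4}}{k_0}. \tag{27}
$$

Equations (18) and (27) both give $c_{2x}^2\sim(gn)^{3/2}/k_0$ at $T\sim gn$, as they should.

## V. CONCLUSION

We have carried the two-fluid theory of the spin-orbit coupled BEC through the divergence of the effective mass. At low temperature the normal density saturates, and second sound keeps a velocity of order $\sqrt{bT}$. Only first sound softens, and the two modes cross on the way to the transition. For the dilute gas, Eq. (26) gives the normal density and the second sound velocity with both branches included.

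We close with three limitations. First, the results apply at frequencies below the relaxation rate of the excitations, and we have not calculated damping. Second, Sec. IV F covers the transition and its zero-momentum side for spin-independent interactions. Its relative error decreases slowly, as $g^{1/4}$, and it excludes the critical region of Bose condensation. Third, the stripe phase has an additional Goldstone mode and is not described by Eq. (5).
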